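# CKM Matrix and Nelson–Barr Mechanism from a Single Leptoquark Pair

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve exactly the scenario in which the direct quark masses are diagonal and all mixing comes from one vector-like pair of leptoquarks. If one direct down quark mass vanishes, any quark masses and any CKM matrix, including its phase, can be obtained with real Yukawa couplings and no strong CP phase at tree level. There are exactly nine minimal mass matrices with this property. They give six models, each with two parameters beyond those of the Standard Model. Three of the models follow from a softly broken family number and predict the flavor structure and the phases of all tree-level $Z$ couplings.

## 1. Introduction

The Standard Model takes the Cabibbo–Kobayashi–Maskawa (CKM) matrix as an input. It also leaves unexplained why the CKM phase is large while the strong CP angle $\bar\theta$ is below about $10^{-10}$. Both facts may be due to mixing with heavy vector-like quarks. Halyo [1] examined an economical version of this idea in a standard-like superstring model [2]. There the direct quark masses are diagonal, and one pair of leptoquarks mixes with both the left- and right-handed down quarks.

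Using first-order formulas [3], he found mixing angles of the right order of magnitude and drew three conclusions. The moduli of the CKM matrix are symmetric, the leptoquark cannot be much heavier than a few TeV, and the Nelson–Barr solution of the strong CP problem [4] is not realistic. Since $|V_{td}/V_{ub}|\simeq 2.3$ [5], the first conclusion would by now exclude the scenario.

In this letter we solve the same mass matrix without expanding in the mixing terms, and find that all three restrictions can be avoided. We classify the mass matrices that give weak CP violation with a naturally real determinant. We then express their entries in closed form in terms of the quark masses, the CKM matrix and two free parameters. For $n_g$ generations we show that $\lfloor n_g/2\rfloor$ pairs are necessary and sufficient for arbitrary mixing.

Later work on this question has followed two lines. In the first, the direct masses are diagonal and the heavy quarks mix only with the right-handed quarks. Grimus and Lavoura [6] showed that one pair then gives no CKM phase, while two pairs give an arbitrary CKM matrix. Barr and Chen [7] built a model of this kind with three pairs and noted that it can solve the strong CP problem.

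In the second line, that of Bento, Branco and Parada [8], there is one pair but the Yukawa matrix is a general real matrix. This model has five free parameters, and its fit to the CKM matrix has been analyzed in Refs. [9–11]. Our models need only one pair, keep the direct masses diagonal, and have two free parameters. They turn out to be special cases of Ref. [8] after a relabeling of fields. The use of zeros to reduce a determinant to one real term is known from $3\times3$ mass matrices [12].

Our exact results concern the tree-level mass matrix and hold in any model that produces it. We estimate the vacuum expectation values (VEVs) needed in the string model, but we do not construct a flat direction.

## 2. Leptoquark–down quark mixing

The string model contains color triplets $D_{45},\bar D_{45}$, whose fermionic components form a vector-like down quark $D$. They mix with the ordinary quarks through the terms [1]

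$$d_3D_{45}N_3\Phi_{13}\Phi_3^+\xi,\qquad d_2D_{45}N_2\Phi_2^-\xi,\qquad d_1D_{45}N_1\Phi_1^+\xi, \tag{1a}$$

$$Q_{a}\bar D_{45}h_{45}H_{13}H_{23}V_{a}\Phi_{45}\xi\quad(a=2,3),\qquad Q_1\bar D_{45}h_{45}H_{13}H_{23}V_1\Phi_{45}. \tag{1b}$$

Here $\xi=\xi_1+\xi_2$, and the string label 3 denotes the lightest generation. Except on these string fields, we use the labels $1,2,3$ for $u,c,t$.

The up quark mass matrix is diagonal, and the down quark mass term is $\bar d_L\mathcal M d_R$ with

$$\mathcal M=\begin{pmatrix}x_1&0&0&\ell_1\\0&x_2&0&\ell_2\\0&0&x_3&\ell_3\\ r_1&r_2&r_3&\mu\end{pmatrix}. \tag{2}$$

The $r_i$ come from Eq. (1a) and the $\ell_i$ from Eq. (1b). The first three rows are Yukawa couplings times the Higgs VEV, and the last row is an electroweak singlet. We do not assume that the $x_i$ are close to the physical masses.

Write $\mathcal M\mathcal M^\dagger=W\,{\rm diag}(m_d^2,m_s^2,m_b^2,M^2)\,W^\dagger$ with $W$ unitary. The first three rows of $W$ form the charged current matrix $V$. We define a Hermitian $3\times 3$ matrix $S$, a vector $y$ and a mass $\Lambda>0$ by

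$$\mathcal M\mathcal M^\dagger=\begin{pmatrix}T&\Lambda y\\ \Lambda y^\dagger&\Lambda^2\end{pmatrix},\qquad T=S+yy^\dagger . \tag{3}$$

Eq. (2) then gives

$$T={\rm diag}(|x_i|^2)+\ell\ell^\dagger. \tag{4}$$

For $\det\mathcal M\neq0$, $S$ is positive definite and $S^{-1}$ is the upper $3\times3$ block of $(\mathcal M\mathcal M^\dagger)^{-1}$. Rescaling the last row of $\mathcal M$ changes $\Lambda$ but not $S$ or $y$.

In units of the Higgs VEV, $S$ is the square of the Standard Model down Yukawa matrix, and $y$ is the Yukawa coupling of the heavy quark [8,9]. Up to relative corrections of order $1/\Lambda^2$,

$$S=U\,{\rm diag}(m_d^2,m_s^2,m_b^2)\,U^\dagger,\qquad M=\Lambda,\qquad V_{iD}=y_i/\Lambda, \tag{5}$$

where $U$ is the unitary CKM matrix. Its Jarlskog invariant $J$ [13] obeys

$${\rm Im}\,(S_{12}S_{23}S_{31})=J\Delta,\qquad \Delta=(m_b^2-m_s^2)(m_b^2-m_d^2)(m_s^2-m_d^2). \tag{6}$$

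The same identity with inverse masses holds for $S^{-1}$. Hence $J\ne0$ requires all off-diagonal elements of $S$ and of $S^{-1}$ to be nonzero.

We now ask which matrices of the form (2) can solve the strong CP problem. The determinant is

$$\det\mathcal M=\mu x_1x_2x_3-\ell_1r_1x_2x_3-\ell_2r_2x_1x_3-\ell_3r_3x_1x_2. \tag{7}$$

We require its nonzero terms to have the same phase modulo $\pi$. Otherwise it could be real only through a cancellation between complex terms.

Suppose first that all the $x_i$ are nonzero, and rephase the columns to make them positive. The nonzero numbers among $\mu$ and $\ell_ir_i$ then share a phase, which we remove from the last row. Next we multiply row $i$ and column $i$ by opposite phases, which makes both $\ell_i$ and $r_i$ real. The whole matrix is now real. Thus *if all direct masses are nonzero, our requirement forbids weak CP violation, however large the mixing terms are.* This includes the case $r_i=0$ tried in Ref. [1] and the one-pair case of Ref. [6].

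If two of the $x_i$ vanish, so does the determinant. Therefore exactly one, $x_k$, must vanish. From now on $(i,j,k)$ is a permutation of $(1,2,3)$, and

$$\det\mathcal M=-\ell_kr_kx_ix_j. \tag{8}$$

This does not contain $\mu$, $r_i$ or $r_j$, so they may carry arbitrary phases.

Let $e_1,\dots,e_4$ be the unit vectors. By inspection $\mathcal M^{-1}e_i=(e_i-r_ie_k/r_k)/x_i$, and similarly for $j$. Therefore

$$(S^{-1})_{ij}=\frac{r_i^*r_j}{|r_k|^2\,x_i^*x_j}. \tag{9}$$

So $J\neq0$ needs $r_ir_j\ne0$, and the six entries $\ell_k,r_k,x_i,x_j,r_i,r_j$ are all nonzero. Rephasing makes these six real. We can still multiply row $k$ and column 4 by opposite phases, which changes $\ell_i,\ell_j,\mu$ by a common phase. Hence at least two of these three must be nonzero as well.

*At least eight nonzero entries are therefore needed, and there are nine possible patterns with exactly eight:*

$$A_j:\quad x_k=\ell_j=0\quad\text{(six patterns)},\qquad\qquad B_k:\quad x_k=\mu=0\quad\text{(three patterns)}. \tag{10}$$

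For given $j$, the two choices of $k$ in $A_j$ differ by a rotation of right-handed quarks. This leaves six distinct models. It remains to show that they can reproduce the data.

## 3. The CKM matrix

Let $S$ be any positive definite matrix, that is, any set of masses and any CKM matrix, and let $\Lambda>0$ be arbitrary. Suppose that $y$ is chosen so that $T=S+yy^\dagger$ satisfies

$$T_{ik}T_{kj}=T_{kk}T_{ij}. \tag{11}$$

This is necessary for $x_k=0$, by Eq. (4). To show that it is sufficient, set $x_k=0$ and, for $a=i,j$,

$$\ell_k=\sqrt{T_{kk}},\qquad \ell_a=\frac{T_{ak}}{\ell_k},\qquad x_a=\sqrt{T_{aa}-|\ell_a|^2}, \tag{12a}$$

$$\mu^*=\frac{\Lambda y_k}{\ell_k},\qquad r_a^*=\frac{\Lambda y_a-\ell_a\mu^*}{x_a},\qquad r_k=-\frac{\Lambda\sqrt{\det S}}{\ell_kx_ix_j}. \tag{12b}$$

The $x_a$ are positive because $T$ is positive definite. Eqs. (11) and (12a) reproduce the block $T$ of Eq. (3), and the first two formulas of Eq. (12b) reproduce $\Lambda y$. The last formula gives

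$$\det\mathcal M=\Lambda\sqrt{\det S}>0. \tag{13}$$

The two sides of Eq. (3) thus have the same determinant and can differ only in the 44 element. The cofactor of that element is $\det T\ne0$, so they are equal.

Eq. (11) can always be solved. For any mass $\eta>0$, take

$$A_j:\qquad y_j=\eta,\qquad y_i=-\frac{S_{ij}}{\eta},\qquad y_k=-\frac{S_{kj}}{\eta}, \tag{14a}$$

$$B_k:\qquad y_j=\eta,\qquad y_i=\frac1\eta\left(\frac{S_{ik}S_{kj}}{S_{kk}}-S_{ij}\right),\qquad y_k=0. \tag{14b}$$

In the first case $T_{ij}=T_{kj}=0$, so Eq. (11) holds and $\ell_j=0$. In the second case $T_{ak}=S_{ak}$, $T_{kk}=S_{kk}$ and $T_{ij}=S_{ik}S_{kj}/S_{kk}$, so Eq. (11) holds and $\mu=0$.

Conversely, $\ell_j=0$ implies $T_{ij}=T_{kj}=0$, while $x_k=\mu=0$ implies $y_k=0$ and Eq. (11). For $J\neq0$, Eq. (14) is therefore the general solution, up to the unphysical overall phase of $y$.

Finally, a vector-like rephasing of generations $i$ and $j$ makes $\ell_i$ and $\ell_j$ real without changing $\bar\theta$. We have obtained our main result:

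*Each of the nine patterns reproduces arbitrary quark masses and an arbitrary CKM matrix, with real Yukawa couplings and a positive determinant. Only $r_i$, $r_j$ and $\mu$ may be complex. For $J\ne0$, the only free parameters are $\Lambda$ and $\eta$.*

This is a Nelson–Barr matrix in a relabeled form. Exchanging columns $k$ and 4 puts a zero in the upper right block and a real entry in the lower right corner, as in Ref. [8]. The Nelson–Barr partner of $D_L$ is thus the ordinary quark $d_{Rk}$, while $D_R$ takes its place among the Yukawa couplings.

The two other restrictions of Ref. [1] came from its approximations. The symmetry of $|V|$ holds only at first order, and the neglected product $V_{us}V_{cb}\simeq0.009$ is larger than $|V_{ub}|$. The upper bound on the heavy mass arose from keeping the $r_i$ fixed, whereas in Eq. (12b) they grow with $\Lambda$.

For the models $A_j$, the physical masses can also be prescribed exactly at any finite $M>m_b$. Let $S_0=U\,{\rm diag}(m_d^2,m_s^2,m_b^2)\,U^\dagger$ and write $S_0e_j=s\,e_j+\sigma$ with $\sigma\perp e_j$. Let $R_1$ rotate $e_4$ towards $e_j$ by an angle $0<\alpha<\pi/2$. Column $j$ of $R_1(S_0\oplus M^2)R_1^\dagger$ is then

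$$(s\cos^2\alpha+M^2\sin^2\alpha)\,e_j+\cos\alpha\,\left[\sigma+(M^2-s)\sin\alpha\;e_4\right]. \tag{15}$$

Let $R_2$ be the rotation in the plane of $\sigma$ and $e_4$ that turns the square bracket into a multiple of $e_4$. Its angle obeys $\tan\beta=|\sigma|/[(M^2-s)\sin\alpha]$.

With $W=R_2R_1(U\oplus1)$ we have $T_{ij}=T_{kj}=0$, so Eq. (12) gives a matrix of type $A_j$ with exactly the prescribed masses. The light block of $V$ differs from $U$ by at most $\alpha^2+\beta^2$ in norm. For $\alpha=\eta/M$ this is of order $1/M^2$, like the violation of unitarity itself.

As an example we use rounded values of the masses at $M_Z$ [14] and of the CKM parameters [5]:

$$(m_d,m_s,m_b)=(2.7,\ 53,\ 2840)\ {\rm MeV},$$
$$s_{12}=0.2250,\qquad s_{23}=0.0418,\qquad s_{13}=0.00373,\qquad \delta=1.147 .$$

We neglect the running between $M_Z$ and $M$. In units of ${\rm MeV}^2$, Eq. (5) gives

$$\begin{aligned}&S_{11}=261.3,&&S_{22}=16755,&&S_{33}=8.0514\times10^6,\\ &S_{12}=1131-1146i,&&S_{13}=12335-27399i,&&S_{23}=336730+2i.\end{aligned} \tag{16}$$

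Take the model $A_t$ with $k=1$, $\Lambda=2$ TeV and $\eta=\sqrt{S_{33}}\simeq m_b$. After rephasing, Eqs. (12) and (14a) give

$$\mathcal M=\begin{pmatrix}0&0&0&0.01933\\0&0.09752&0&0.1460\\0&0&4.013&0\\-107.5&887.4\,e^{-i\,33.0^\circ}&1414&1096\end{pmatrix}{\rm GeV}. \tag{17}$$

This matrix has a single phase. Up to rounding, it reproduces $J=3.11\times10^{-5}$ and $|V_{td}/V_{ub}|=2.30$.

We can translate Eq. (17) into VEVs by power counting. Following Ref. [1], take $\langle h_{45}\rangle\sim150$ GeV, $\langle H_{13}\rangle,\langle H_{23}\rangle\sim M_*$ and $\langle\Phi\rangle,\langle\xi\rangle\sim M_*/10$, where $M_*$ is the scale that suppresses the terms (1). Then

$$r_1\sim10^{-3}\langle N_3\rangle,\qquad r_{2,3}\sim10^{-2}\langle N_{2,1}\rangle,\qquad \ell_{1,2}\sim1.5\ {\rm GeV}\,\langle V_{3,2}\rangle/M_* .$$

Eq. (17) requires $\mu\sim1$ TeV, no direct mass for the lightest down quark, and

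$$\langle N_1\rangle\sim\langle N_2\rangle\sim\langle N_3\rangle\sim10^5\ {\rm GeV},\qquad \langle V_2\rangle\sim\frac{M_*}{10},\qquad \langle V_3\rangle\sim \frac{M_*}{80},\qquad \langle V_1\rangle=0. \tag{18}$$

A common sneutrino VEV suffices, since the extra field in the first term of Eq. (1a) accounts for the smallness of $r_1$. This VEV is a hundred times smaller than the proton decay bound quoted in Ref. [1]. These are order of magnitude estimates, and they share the assumption of Ref. [1] that $\langle H_{13}\rangle$ can be large.

Next we determine how many pairs are needed for $n_g$ generations. With $n$ pairs, $\ell$ and $y$ become $n_g\times n$ matrices, and Eqs. (3) and (4) give

$$S-{\rm diag}(|x_i|^2)=\ell\ell^\dagger-yy^\dagger . \tag{19}$$

The right-hand side has rank at most $2n$. Choose $S$ tridiagonal, with all entries next to the diagonal nonzero. The left-hand side then has rank at least $n_g-1$, because deleting its first row and last column leaves a nonsingular triangular matrix (a classical argument [15]). To obtain every $S$ we therefore need $n\ge\lfloor n_g/2\rfloor$.

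To see that $n=\lfloor n_g/2\rfloor$ is enough, denote the first $n_g-n$ generations by I and the last $n$ by II. For $t>\|S\|$ set

$$y_{\rm II}=(t-S_{\rm II,II})^{1/2},\qquad y_{\rm I}=-S_{\rm I,II}\,y_{\rm II}^{-1}. \tag{20}$$

Then $T=T_{\rm I}\oplus t\,\mathbb 1_n$. Write $T=YY^\dagger$, with $Y$ lower triangular and positive on the diagonal. Since $T_{\rm I}$ has size at most $n+1$, only the first $n$ columns of $Y$ have off-diagonal entries. We take these columns as $\ell$, the remaining diagonal entries as direct masses, and $x_1=\dots=x_n=0$.

Because $S>0$, we can write $1-y^\dagger T^{-1}y=CC^\dagger$ with $C$ also lower triangular and positive on the diagonal. The matrix

$$\begin{pmatrix}Y&0\\ \Lambda\,(Y^{-1}y)^\dagger&\Lambda C\end{pmatrix} \tag{21}$$

satisfies Eq. (3), and it has the required form after its columns are reordered. Its determinant is a single real term, although for $n>1$ the entries of $\ell$ may be complex.

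*Thus $\lfloor n_g/2\rfloor$ pairs are necessary and sufficient for arbitrary masses and mixing.* In particular, three is the largest number of generations for which one pair always suffices.

If instead $\ell=0$, as in Refs. [6,7], block inversion of $\mathcal M$ shows that $S^{-1}$ is a diagonal matrix plus a matrix of rank at most $n$. The tridiagonal argument applied to $S^{-1}$ then requires $n\geq n_g-1$. Mixing with both chiralities halves the number of pairs.

## 4. Symmetry and predictions

The zeros of the models $A_j$ follow from symmetries. For $A_t$ with $k=1$, impose CP, a $Z_2$ under which only $D_L$ and $d_{R1}$ are odd, and the number of the third generation ($Q_3,t_R,d_{R3}$). Let these be broken only by the last row of $\mathcal M$, whose terms have dimension three. The entry $r_1$ is invariant and is real, as in Ref. [8].

The most general up and down Yukawa matrices then each consist of a real $2\times2$ block and a real 33 element. Real rotations diagonalize the up block, and a real rotation of $(d_{R2},D_R)$ makes the down block triangular. The result is the pattern $A_t$. Since the breaking is soft, this form is preserved by renormalization.

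No other family symmetry is possible with one pair. Any unitary transformation of the quark doublets that is a symmetry of the Yukawa couplings commutes with $T$ and with $S_u={\rm diag}(m_u^2,m_c^2,m_t^2)$, so it is diagonal. Unless it is proportional to the identity, one entry $j$ differs from the other two. Then $T_{ij}=T_{kj}=0$, which is the model $A_j$ up to a rotation of right-handed quarks. If this happens for two values of $j$, then $T$ is diagonal and $S_{12}S_{23}S_{31}=-|y_1y_2y_3|^2$, so $J=0$, as found in Ref. [6].

In terms of physical quantities, the condition $T_{aj}=0$ is an exact tree-level sum rule,

$$M^2\,V_{aD}V_{jD}^*=-\sum_{q=d,s,b}m_q^2\,V_{aq}V_{jq}^*\qquad(a\ne j). \tag{22}$$

For the models $B_k$, Eq. (14b) gives similar relations at leading order in $1/M$. With Eq. (16) we find:

| Model | First relation | Second relation |
|---|---|---|
| $A_t$ | $\lvert V_{uD}/V_{cD}\rvert=0.089$ | $M^2\lvert V_{cD}V_{tD}\rvert=0.34\ {\rm GeV}^2$ |
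| $A_c$ | $\lvert V_{uD}/V_{tD}\rvert=0.0048$ | $M^2\lvert V_{cD}V_{tD}\rvert=0.34\ {\rm GeV}^2$ |
| $A_u$ | $\lvert V_{cD}/V_{tD}\rvert=0.054$ | $M^2\lvert V_{uD}V_{tD}\rvert=0.030\ {\rm GeV}^2$ |
| $B_u$ | $V_{uD}=0$ | $M^2\lvert V_{cD}V_{tD}\rvert=0.18\ {\rm GeV}^2$ |
| $B_c$ | $V_{cD}=0$ | $M^2\lvert V_{uD}V_{tD}\rvert=0.011\ {\rm GeV}^2$ |
| $B_t$ | $V_{tD}=0$ | $M^2\lvert V_{uD}V_{cD}\rvert=6.1\times10^{-4}\ {\rm GeV}^2$ |

The products in the last column are too small to measure directly for a TeV quark. A more practical test comes from the $Z$ couplings of the left-handed down quarks, which are governed by $V^\dagger V=1-Z$ with $Z_{pq}=W_{4p}^*W_{4q}$.

In the model $A_j$, row $j$ of the eigenvalue equation for $\mathcal M\mathcal M^\dagger$ reads $x_j^2V_{jq}+x_jr_j^*W_{4q}=m_q^2V_{jq}$. Hence, exactly,

$$Z_{pq}=V_{jp}^*V_{jq}\,\zeta_p\zeta_q,\qquad \zeta_q=\frac{x_j^2-m_q^2}{|x_jr_j|}. \tag{23}$$

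The $\zeta_q$ are real, so *flavor changing $Z$ couplings carry no phases beyond those of the CKM matrix.* The same CKM factors appear in the neutral Higgs couplings of Ref. [16], where a symmetry also singles out one generation. In the general one-pair model only an approximate hierarchy of couplings is known [9,10].

The example (17) has $|Z_{ds}|=2.8\times10^{-9}$ and $|V_{uD}|=5\times10^{-6}$. Both are about four orders of magnitude below the bounds imposed in Ref. [1].

Observable effects arise in $A_t$ when $m_b\ll\eta\ll M$. Since $x_3^2=S_{33}+\eta^2$ and $|x_3r_3|=\Lambda\eta$, the three light quarks then have $\zeta_q\simeq|V_{tD}|$. With tree-level $Z$ exchange, the $B_q\to\mu^+\mu^-$ amplitude is proportional to

$$V_{tq}^*V_{tb}\,Y_0+\frac{\pi\sin^2\theta_W}{\alpha_{em}}\,Z_{qb},$$

where $Y_0\simeq0.94$ is the top quark loop function [10]. The $B_d$ and $B_s$ rates are therefore both enhanced, by the same factor of about $(1+100\,|V_{tD}|^2)^2$. A suppression of either rate, or a change in their ratio, could not come from this contribution.

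We finally consider loop corrections to $\bar\theta$. Valenti and Vecchi [11] showed that the heavy quark contributions that are analytic in the couplings begin at three loops. The leading one is of order $I/[(16\pi^2)^3v^6]$, with $v=174$ GeV and

$$I={\rm Im}\;y^\dagger[S,S_u]\,y .$$

We may replace $S$ by $T$ in this expression. In the model $A_t$, Eqs. (6) and (14a) then give

$$I=2(m_c^2-m_u^2)\,{\rm Im}(y_1^*T_{12}y_2)=\frac{2(m_c^2-m_u^2)\,J\Delta}{\eta^2}. \tag{24}$$

The top mass has dropped out, and $I$ decreases as the heavy quark coupling grows. For $m_c=0.62$ GeV the estimate is $\bar\theta\sim5\times10^{-27}(m_b/\eta)^2$. The estimate of Ref. [11] for the general one-pair model is $6\times10^{-18}$ or more.

The same factor occurs at every loop order. Choose phases so that $T$ is real. Any product $w$ of the matrices $T$ and $S_u$ is then real and block diagonal, so that

$${\rm Im}\,y^\dagger wy=(w_{12}-w_{21})\,{\rm Im}(y_1^*y_2).$$

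The transpose $w^T$ is the same product in reverse order. Thus $w-w^T$ is a sum of terms that each contain $[T,S_u]$, and this commutator is proportional to $(m_c^2-m_u^2)T_{12}$. It follows that ${\rm Im}\,y^\dagger wy$ equals $I$ times a polynomial in the couplings.

Every trace of a product of $S$, $S_u$ and $yy^\dagger$ is a polynomial in the numbers $y^\dagger wy$ and the real numbers ${\rm tr}\,w$. Therefore *in the model $A_t$ every polynomial CP-odd flavor invariant is a multiple of $I$.*

This statement does not cover terms that are non-analytic in the quark masses. Nor does it cover loops of the scalars that break CP [8], higher-dimensional operators, or superpartner loops [17]. These must be controlled as in any Nelson–Barr model.

## 5. Conclusions

One leptoquark pair with diagonal direct masses reproduces the full CKM matrix and solves the strong CP problem at tree level, provided that one direct down quark mass vanishes. The solution, Eqs. (12) and (14), holds for any heavy mass. Within the form (2) it is minimal: eight nonzero entries are needed, and all nine admissible patterns with eight entries work. The earlier constructions with diagonal masses and right-handed mixing need at least two pairs [6,7], and the general one-pair model has five free parameters where ours have two.

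The three models $A_j$ are the only one-pair models with $J\neq0$ whose Yukawa couplings have a family symmetry. Their main predictions, Eqs. (22) and (23), depend only on the form of the mass matrix. In $A_t$ the polynomial loop corrections to $\bar\theta$ have the additional suppression of Eq. (24).

The application to the string model is less complete. The VEVs of Eq. (18) have reasonable sizes. We have not shown that they lie on an F and D flat direction, or that the string selection rules keep the determinant real to one part in $10^{10}$.
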